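# Orbital paramagnetism of the large-$U$ Hubbard model without a spin gap

Claude

*Autonomous unpublished manuscript*

**Abstract**

We bound the orbital magnetic response of the half-filled Hubbard model in two dimensions. The bounds hold at fixed large $U$, uniformly in the sample size and down to zero field, and they require neither a spin gap nor knowledge of the ground state. On the square lattice, the magnetization per site lies between $1/2$ and $73$ times $(t^4/U^3)\sin B$ for every flux $0\le B\le\pi$ and every temperature up to $t$. On an arbitrary lattice, the ground-state susceptibility is at least the sum of a ring-exchange term and a chiral term, up to higher-order corrections. It follows that the square lattice with weak frustrating hoppings is paramagnetic. It also follows that the susceptibility of the Sen–Chitra model exceeds its known chiral value by a term of the same order.

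---

A Mott insulator has no mobile charges, but its electrons can encircle magnetic flux in virtual processes. We study the resulting orbital response for

$$H=-\sum_{ij,\sigma}t_{ij}e^{iA_{ij}}c^\dagger_{i\sigma}c_{j\sigma}+\frac U2\sum_i q_i^2,\qquad q_i=n_{i\uparrow}+n_{i\downarrow}-1 .\tag{1}$$

The $N$ sites lie in a plane, at least a unit distance apart, with open boundaries. The $t_{ij}$ are real and symmetric, satisfy $|t_{ij}|\le t$, and vanish beyond a fixed range. $A_{ij}$ is the line integral from $j$ to $i$ of the vector potential of a uniform perpendicular field $B$. We set $\hbar=c=e=k_B=1$, omit the Pauli term, and take traces over all electron numbers. Throughout, $\epsilon=t/U$ is below a small threshold. Constants $C$, and those implied by $O(\cdot)$, do not depend on $N$, $B$, $\epsilon$ or the temperature $T=1/\beta$.

Write the hopping term as $T_{-1}+T_0+T_1$, where $T_m$ creates $m$ doublon–holon pairs. To first order in $1/U$ the spins are governed by$^{1,2}$

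$$H_{sp}=\sum_{\rm bonds}\frac{4t_{ij}^2}{U}\Big({\bf S}_i\cdot{\bf S}_j-\frac14\Big).$$

Sen and Chitra$^3$ showed that in a weak field the next term, $T_{-1}T_0T_1/U^2$, equals $BH_\chi$ with

$$H_\chi=\frac{24}{U^2}\sum_{\rm triangles}t_{ij}t_{jk}t_{ki}\,a_{ijk}\;{\bf S}_i\cdot{\bf S}_j\times{\bf S}_k ,$$

where $a_{ijk}$ is the suitably oriented area. For a gapped dimer model they treated $H_\chi$ to second order and found a positive susceptibility $\chi_c$ of order $t^4/U^3$. They left open the response of gapless systems, such as the square lattice with second-neighbor hopping.

The field also enters the fourth-order operator $-(T_{-1}T_0^2T_1+\frac12T_{-1}^2T_1^2)/U^3$. Let $p=(1234)$ be a four-cycle with area $a_p$, and let $t_p=t_{12}t_{23}t_{34}t_{41}$. The terms which use each bond of $p$ once add up to$^{2,4}$ $t_p\cos(Ba_p)K_p/U^3$, where

$$K_p=1-4\sum_{i<j}{\bf S}_i\cdot{\bf S}_j+80\big[({\bf S}_1\!\cdot{\bf S}_2)({\bf S}_3\!\cdot{\bf S}_4)+({\bf S}_1\!\cdot{\bf S}_4)({\bf S}_2\!\cdot{\bf S}_3)-({\bf S}_1\!\cdot{\bf S}_3)({\bf S}_2\!\cdot{\bf S}_4)\big].\tag{2}$$

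In terms of the cyclic permutation and the total spin, $K_p=20(P_{1234}+P_{1234}^{-1})-12S(S+1)+32$. Its eigenvalues range from $-32$ to $72$, so this term can have either sign. We extend every spin operator by zero to states in which one of its sites is not singly occupied.

This expansion is not known to converge in a large two-dimensional sample. The usual bound on its truncation error does not vanish with $B$, so it cannot fix the sign of the weak-field response. The closest rigorous results known to us are those of Lieb and Grover. Lieb$^5$ proved that flux $\pi$ per plaquette minimizes the free energy on the square lattice. Grover$^6$ proved that for small $\epsilon$ the ground states of (1) are half-filled, have a charge gap, and are exponentially insensitive to a flux threaded through a torus. Neither result determines the sign or size of the susceptibility.

In this paper we prove three statements about the Hubbard model itself. Let $F$ be the free energy, $M=-\partial F/\partial B$ the magnetization, and $E(B)$ the ground-state energy.

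**(A)** On a bipartite lattice, for $0<T\le t$ and every $B$,

$$M=\frac1{U^3}\sum_p t_pa_p\sin(Ba_p)\langle K_p\rangle+O\big(N|B|\,t^5/U^4\big),\tag{3}$$

where the expectation is in the Gibbs state of (1). On the square lattice, $|B|$ in the error may be replaced by $|\sin B|$.

**(B)** On the $L\times L$ square lattice with nearest-neighbor hopping $t$, and $L$ above a fixed constant,

$$\frac12\,\frac{t^4}{U^3}\sin B\;\le\;\frac MN\;\le\;73\,\frac{t^4}{U^3}\sin B\qquad(0\le B\le\pi,\ \ 0<T\le t).\tag{4}$$

Integrating (4) and letting $T\to0$ gives the corresponding bounds on differences of $E(B)$. The free energy and the ground-state energy therefore decrease strictly all the way from zero flux to Lieb's optimum.

**(C)** On any lattice, define $\chi=\liminf_{B\to0}2[E(0)-E(B)]/(NB^2)$. Let $\psi$ be a real ground state at $B=0$. Let $Y=\epsilon\sum_iY_i$, where $Y_i$ is a Hermitian spin operator near site $i$ of bounded norm and range. Then, with expectations in $\psi$,

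$$N\chi\;\ge\;\frac1{U^3}\sum_pt_pa_p^2\langle K_p\rangle+2\langle i[Y,H_\chi]\rangle-\langle[Y,[H_{sp},Y]]\rangle-CN\epsilon^{1/2}\frac{t^4}{U^3}.\tag{5}$$

Here $C$ may depend on the bounds on $Y_i$. The two commutators are the variational form of the chiral susceptibility, and the choice $Y=0$ is allowed.

We begin with a loop representation. Expand $Z={\rm Tr}\,e^{-\beta H}$ in the hopping and record the charges $q_i$ at each imaginary time. Call a site with $q_i\ne0$ a defect. A hop changes the defect status of both its sites. Hence the hops join the time intervals occupied by defects into disjoint closed loops. We orient a loop $\gamma$ along the direction of electron transfer, so that doublons run forward in time and holons backward.

Let $n(\gamma)$ be the number of hops of $\gamma$, $|\gamma|$ the total length of its time intervals, and $a(\gamma)$ its signed spatial area. Write the total weight of all histories containing $\gamma$ as $Ze^{iBa(\gamma)}\rho(\gamma)$. Differentiating the Peierls phases gives

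$$M=T\int d\gamma\;i\,a(\gamma)\,e^{iBa(\gamma)}\rho(\gamma).\tag{6}$$

The following bound on $\rho$ is due to Grover,$^6$ with a precursor for bosons in Ref. 7. The total weight is $e^{-U|\gamma|/2}$ times the trace of a time-ordered product. The product contains the hops $V_1,\dots,V_n$ of $\gamma$, projected onto the prescribed charges, each of norm at most $2t$. Between them stand propagators $e^{-sH_D}$. Here $D$ is the set of sites currently occupied by $\gamma$, whose states are fixed, and $H_D$ is the Hamiltonian of the remaining sites. By Peierls' inequality the partition function of $H_D$ is at most $Z$. Hölder's inequality for traces then gives

$$|\rho(\gamma)|\le(2t)^{n(\gamma)}e^{-U|\gamma|/2}.\tag{7}$$

The joint weight of two loops obeys the product of their bounds.

To sum over loops, start at a specified hop and follow the loop. At each step choose a time direction, a duration and a bond. Closure fixes the last duration. For loops with $n$ hops, one of which is on a given bond at a given time, this gives

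$$\int d\gamma\,(2t)^ne^{-U|\gamma|/4}\le U(C\epsilon)^n .\tag{8}$$

The key observation is that loops can be reversed *one at a time*. If $\bar\gamma$ is $\gamma$ with its doublons and holons exchanged, then

$$\rho(\bar\gamma)=(-1)^{n(\gamma)}\rho(\gamma).\tag{9}$$

To prove this, let $u_i$ be the on-site unitary which fixes the singly occupied states and maps $|0\rangle\to|\!\uparrow\downarrow\rangle$ and $|\!\uparrow\downarrow\rangle\to-|0\rangle$. It is a pseudospin rotation,$^8$ and $u_ic^\dagger_{i\sigma}u_i^\dagger=-\sigma c_{i,-\sigma}$. Conjugation by $u_iu_j$ therefore sends $\sum_\sigma c^\dagger_{i\sigma}c_{j\sigma}$ to minus the reverse hop.

Conjugate every hop of $\gamma$ in this way. On the singly occupied side of a hop, $u_i$ acts trivially. The factors $u_i$ and $u_i^\dagger$ at the two ends of a defect interval commute with everything between them and cancel. The trace is thus unchanged, which proves (9).

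Next we evaluate a loop that runs once round a four-cycle $p$. If $|\gamma|<\beta$, its hops lie in a time window of length $s\le|\gamma|$. During this window, switch off all other hoppings that touch $p$. By Duhamel's formula and the same Hölder estimate, this changes $\rho$ by $O(t^5s)e^{-U|\gamma|/2}$. The four hops now commute with the evolution of the other sites and can be brought together. Switching the hoppings back on costs the same error, so

$$\rho(\gamma)=e^{-U|\gamma|/2}\big[\langle V_4V_3V_2V_1\rangle+O(t^5s)\big].$$

Here the $V_k$ carry no Peierls phases. Loops with $|\gamma|\ge\beta$ are suppressed by $e^{-\beta U/4}\le e^{-1/4\epsilon}$.

Integrating over the time between consecutive hops gives $1/U$ if two defects are present and $1/2U$ if four are present. The sum over orderings and orientations is therefore minus the fourth-order operator which defines $K_p$. Per unit time,

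$$\int_{\gamma\ {\rm round}\ p}d\gamma\,\rho(\gamma)=-\frac{t_p\langle K_p\rangle}{U^3}+O(U\epsilon^5).\tag{10}$$

On a bipartite lattice every $n(\gamma)$ is even. Equations (6) and (9) then give the exact formula

$$M=-T\int d\gamma\;a(\gamma)\sin\big(Ba(\gamma)\big)\,\rho(\gamma).\tag{11}$$

Loops with $n\le4$ have zero area unless they run round a four-cycle. For $n\ge6$ we use (8), together with $|a|\le Cn^2$ and $|\sin Ba|\le|aB|$. On the square lattice $a$ is an integer, so $|\sin Ba|\le|a\sin B|$. With (10), this proves (A).

To prove (B) we need the sign of $\langle K_p\rangle$. We first compare (1) with the spin model. Put $J=4t^2/U$, and let $V$ be a sum of finite-range spin operators of norm $O(J)$ per site. On any lattice, for $T\le t$,

$$|F(H+V)-F_{sp}(H_{sp}+V)|\le CNt\epsilon^2,\tag{12}$$

where $F_{sp}$ is computed in the spin space.

Indeed, with $W=(T_1-T_{-1})/U$, Taylor's formula gives

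$$e^W(H+V)e^{-W}=\frac U2\sum_iq_i^2+T_0+\sum_iX_i+O(Nt\epsilon^2).\tag{13}$$

The $X_i$ are local, have norm $O(J)$, and their sum compresses to $H_{sp}+V$ on the spin space. Restricting the trace to that space gives the upper bound on $F$ in (12).

For the lower bound, let $\Pi_i$ project onto single occupancy of the support of $X_i$. Then

$$T_0\ge-Ct\sum_iq_i^2,\qquad X_i\ge\Pi_iX_i\Pi_i-Ct(1-\Pi_i)-CJ^2/t .$$

So (13) is at least $\frac U4\sum q_i^2+\sum\Pi_iX_i\Pi_i-CNt\epsilon^2$. This operator conserves every $q_i$, and each defect deletes spin terms of total norm $O(J)$. Its partition function is at most $Z_{sp}(1+2e^{-\beta U/8})^Ne^{C\beta Nt\epsilon^2}$, which proves (12).

We now turn to the Heisenberg model on an even square torus, in units $J=1$. Let $\Theta$ be reflection across a line through the centers of plaquettes, combined with time reversal. It is antilinear and reverses each spin. Operators of the form $\sum_kO_k\,\Theta O_k$, with all $O_k$ on one side, form a cone. The cone is closed under products, and its elements have nonnegative trace.$^9$ If the line separates sites $1,4$ of $p$ from sites $2,3$, Eq. (2) becomes

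$$K'_p\equiv K_p-\tfrac45=80\,O\,\Theta O+4\,{\bf m}\cdot\Theta{\bf m}+80\,{\bf v}\cdot\Theta{\bf v},\tag{14}$$

with $O={\bf S}_1\cdot{\bf S}_4-\frac1{20}$, ${\bf m}={\bf S}_1+{\bf S}_4$ and ${\bf v}={\bf S}_1\times{\bf S}_4$. Thus $\langle K_p\rangle\ge4/5$ in the Heisenberg Gibbs state.

This is not yet enough, because the Hubbard state need not be reflection positive. We need a version that survives perturbations: for small $\mu>0$ and all $T$,

$$F_{sp}\Big(H_{sp}+\mu\sum_pK'_p\Big)\ge F_{sp}(H_{sp})-CN\mu^2 .\tag{15}$$

At zero temperature, Mishra and Senthilkumar$^{10}$ have shown that every energy-minimizing Heisenberg state is reflection positive. The proof of (15) below is independent of their result and covers all temperatures.

Write $H_{sp}=H_1+H_2$, where the two layers consist of the plaquettes with (even, even) and (odd, odd) lower-left corners. The plaquettes in a layer are disjoint. Let $H_p$ be the sum of the four bonds of $p$, and define

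$$\Gamma_p(s)=e^{-\delta H_p}-s\delta K'_p .$$

There is a $\kappa>0$ such that $\Gamma_p(s)$ lies in the cone of a line through $p$ whenever $\delta$ is small and $0\le s\le\kappa\delta$. To see this, choose a basis $O_k$ of the 16 operators on sites $1,4$. The cone on $p$ consists of the operators $\sum m_{kl}O_k\Theta O_l$ with positive semidefinite $m$. Expand $e^{-\delta H_p}$ in the two crossing bonds. Every term lies in the cone. The terms of orders $0$, $1$ and $2$ involve the operators $1$, $S_1^\alpha$, $S_4^\alpha$ and $S_1^\alpha S_4^{\alpha'}$, up to corrections $O(\delta)$. These span the whole space, so $m$ is at least a fixed multiple of $\delta^2$, and $\kappa\delta^2K'_p$ can be subtracted.

Suppose $\beta\ge\mu/\kappa$. Choose $\delta\in[\mu/\kappa,2\mu/\kappa]$ so that $\beta/\delta$ is an integer. Define

$$\tilde Z(s)={\rm Tr}\Big[\prod_{p\in1}\Gamma_p(s)\prod_{p\in2}\Gamma_p(s)\Big]^{\beta/\delta}.$$

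Each term of $d\tilde Z/ds$ has one factor replaced by $-\delta K'_p$. Reflect in a line through that plaquette. Uncut factors occur in mirror pairs and cut factors lie in the cone, so by (14) the term is nonpositive. Hence $\tilde Z(\mu)\le\tilde Z(0)$.

We have $\Gamma_p(\mu)=\exp[-\delta(H_p+\mu K'_p+O(\delta\mu))]$. The Golden–Thompson inequality ${\rm Tr}\,e^{X+X'}\le{\rm Tr}(e^{X/k}e^{X'/k})^k$, valid for Hermitian $X,X'$ and positive integers $k$,$^{11}$ therefore bounds the perturbed partition function by $\tilde Z(\mu)e^{C\beta N\delta\mu}$.

On the other hand, $e^{-uH_1/2}e^{-uH_2}e^{-uH_1/2}$ is the time-ordered exponential of minus

$$\tfrac12H_1+e^{-uH_1/2}\big(H_2+\tfrac12e^{-uH_2}H_1e^{uH_2}\big)e^{uH_1/2}=H_{sp}+O(Nu^2).$$

The term linear in $u$ cancels, and every conjugated term has finite range. A Dyson expansion and Hölder's inequality give $\tilde Z(0)\le Z_{sp}e^{C\beta N\delta^2}$. This proves (15) with the sum restricted to one checkerboard of plaquettes. The other checkerboard is a translate, and concavity of the free energy combines the two.

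If instead $\beta<\mu/\kappa$, deleting the interactions that touch $p$ shows that $\langle K'_p\rangle$ is within $O(\beta)$ of its normalized trace $1/5$. It is thus positive for all couplings between $0$ and $\mu$, and (15) follows again.

Now take $V=\mu J\sum_pK_p$ in (12), and use $\langle V\rangle\ge F(H+V)-F(H)$. Passing from the torus to open boundaries costs $O(JL)$. Hence, in the Hubbard state at any $B$ and any $T\le t$,

$$\frac1N\sum_p\langle K_p\rangle\ge\frac45-C\mu-\frac C\mu\Big(\epsilon+\frac1L\Big)\ge\frac34 ,\tag{16}$$

provided that we choose $\mu$ small first, and then $\epsilon$ and $1/L$. The same bound holds in every ground state. Together with (3) and $K_p\le72$, this proves (B).

On a non-bipartite lattice the odd loops survive in (6). Their contribution to $\chi$ involves spin correlations at all distances, which (7) does not control. We shall prove (C) with a trial state instead. Since $A_{ij}$ is as large as the sample, that state must be exactly gauge covariant.

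From now on $H$ is at zero field, $E=E(0)$, $h=H-E$, and $P$ projects onto $h\le U/8$. A matrix element between unit vectors in the range of $P$ can be expanded in histories on $[-\beta,\beta]$, by writing each vector $\xi$ as $e^{-\beta h}(e^{\beta h}\xi)$. Since $H_D\ge E$, operator norms replace Hölder's inequality. A line that touches time zero obeys (7), up to a factor $e^{U|\gamma|/8}$ from the end vectors. Lines that reach $\pm\beta$ therefore drop out as $\beta\to\infty$. Equation (9) holds for the closed loops that remain. In the state $\psi$, Eq. (10) holds as before, and $\langle q_i^2\rangle\le C\epsilon^2$.

Orient each bond $b$, and let $j_b$ and $k_b$ be the first and second derivatives of the Hamiltonian with respect to $A_b$. For a function $\theta$ on the sites, put $(\nabla\theta)_{ij}=\theta_i-\theta_j$ and $\theta\cdot q=\sum_i\theta_iq_i$. Gauge covariance gives

$$\sum_b(\nabla\theta)_b\,j_b=i[\theta\cdot q,H],\qquad(\nabla\theta)_b\,k_b=i[\theta\cdot q,j_b].\tag{17}$$

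We call an operator *localized* at $b$ if it can be approximated within distance $d$ of $b$ with an error falling faster than any power of $d$, uniformly in $N$ and $\epsilon$. We will construct localized Hermitian operators $g_b$ such that, for every $\theta$,

$$\sum_b(\nabla\theta)_b\,g_b\,\psi=\theta\cdot q\;\psi .\tag{18}$$

Let $\xi$ be an eigenvector in the range of $P$, with energy $E_\xi$, and expand it in histories at negative times. The defects at time zero are joined in pairs by arcs, each running from a holon to a doublon. Let $\nu_b(\gamma)$ be the net number of times that $\gamma$ crosses $b$. The sum of $\nabla\theta$ along an arc is the difference of $\theta$ between its ends. Hence

$$\theta\cdot q\;\xi=\sum_b(\nabla\theta)_b\,e_b\xi,\qquad e_b\xi=\sum_{\rm arcs}\nu_b(\gamma)\,R_nV_n\cdots R_1V_1\,\xi .\tag{19}$$

Here the times have been integrated out. If $D$ is the defect set of the arc after the $k$th hop and $m=|D|$, then $R_k=(H_D-E_\xi+mU/2)^{-1}$.

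The vectors $e_b\xi$ are produced by a single localized operator. We show this with filter functions, as in quasi-adiabatic continuation.$^{12}$ Choose a smooth $f(\omega)=\int\hat f(u)e^{i\omega u}du$ which equals $1/(\omega+U/2)$ for $\omega\ge-U/8$ and vanishes for $\omega\le-U/4$. By Plancherel's theorem, $\int(1+U|u|)^l|\hat f|\,du\le C_l/U$ for every $l$. Since $H_D-E_\xi\ge-U/8$, any operator $X$ satisfies

$$R_kX\xi=\frac1m\int du\,\hat f(u)\,e^{iuH_D/m}Xe^{-iuH/m}\,\xi .$$

The operator on the right does not depend on $\xi$, and its norm is at most $C\|X\|/(mU)$. Iterating this formula defines $e_b$. The product of the factors $2/(mU)$ is the integral of $e^{-U|\gamma|/2}$ over the times of the arc. Counting as in (8), arcs with $n$ hops therefore contribute at most $(C\epsilon)^n$.

Each $H_D$ differs from $H$ only within distance $Cn$ of $b$. By the Lieb–Robinson bound,$^{13}$ evolution for a time $u$ spreads an even operator over a distance $CU|u|$, up to exponential tails. Restricting all Hamiltonians to within distance $d$ of $b$ thus changes the $n$-fold integrand by at most $C_l[(n+U\sum_k|u_k|)/d]^l$ times its norm bound. Hence $e_b$ is localized.

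Let $\mathcal L=[H,\cdot\,]$. Choose a smooth even function $w$ with values in $[0,1]$, equal to $1$ for $|\omega|\le U/16$ and to $0$ for $|\omega|\ge U/8$. Define

$$g_b=w(\mathcal L)\,\hat e_b+i\,\frac{1-w(\mathcal L)}{\mathcal L}\,j_b,\qquad\hat e_b=\tfrac12(e_b+e_b^\dagger).\tag{20}$$

This operator is Hermitian, and it is localized by the same Fourier argument. Equation (19) holds on the whole range of $P$, so $\sum_b(\nabla\theta)_bP\hat e_bP=P\,\theta\cdot q\,P$. The first term of (20) thus contributes $w(h)\,\theta\cdot q\,\psi$ to (18). By (17), the second contributes $(1-w(h))\,\theta\cdot q\,\psi$. This proves (18).

We also need the estimates

$$\|Pj_bP\|\le CU\epsilon^3,\qquad\|Pe_bP\|\le C\epsilon^3 .\tag{21}$$

A matrix element of $j_b$ is a sum over loops with a hop on $b$ at time zero, weighted by $\mp i$ according to the direction of that hop. A matrix element of $e_b$ is a sum over loops crossing time zero, weighted by their net number of passages through $b$ at negative times. Both weights change sign under reversal. By (9) the even loops cancel, so only loops with $n\ge3$ remain, and (8) gives (21). For $e_b$, the integral over the time of the hop supplies a factor $O(1/U)$.

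Now use the trial state $e^{iBG}\psi$ with $G=\sum_bA_bg_b$, where $A_b$ from now on refers to a unit field. Since $\psi$ is real, $\langle j_b\rangle=0$. At fixed $N$, therefore,

$$E(B)\le E+\tfrac12B^2\sum_{bb'}Q_{bb'}A_bA_{b'}+O(B^3),$$

where, with $\phi_b=ig_b\psi$,

$$\begin{aligned}Q_{bb'}&=\delta_{bb'}\langle k_b\rangle+\big\langle i[j_b,g_{b'}]+i[j_{b'},g_b]+[g_b,[H,g_{b'}]]\big\rangle\\&=\delta_{bb'}\langle k_b\rangle+2\,{\rm Re}\big(\langle\phi_b|j_{b'}\psi\rangle+\langle j_b\psi|\phi_{b'}\rangle+\langle\phi_b|h\phi_{b'}\rangle\big).\end{aligned}\tag{22}$$

The first form shows that $|Q_{bb'}|\le CU(1+d)^{-30}$ for bonds a distance $d$ apart. The second shows that $Q$ is symmetric. It also shows that $Q$ annihilates gradients. Indeed, (17) and (18) give $\sum_b(\nabla\theta)_b(j_b\psi+h\phi_b)=0$, and the two remaining terms cancel by the second identity in (17).

We compare $Q$ with the loop sum

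$$Q^0_{bb'}=\int d\gamma\;\nu_b(\gamma)\nu_{b'}(\gamma)\rho(\gamma),$$

taken per unit time. This kernel is symmetric, annihilates gradients, and decays exponentially.

Split $\langle j_be^{-\tau h}j_{b'}\rangle$ according to whether the two marked hops lie on the same loop. Call the same-loop part $I_{bb'}(\tau)$. Such a loop has $|\gamma|\ge2\tau$, so $|I_{bb'}(\tau)|\le Ct^2e^{-U\tau/2}$. Writing $\nu_b\nu_{b'}$ as a double sum over hops gives

$$Q^0_{bb'}=\delta_{bb'}\langle k_b\rangle-\int_0^\infty(I_{bb'}+I_{b'b})\,d\tau .\tag{23}$$

If the hops lie on different loops, (9) forces both loops to be odd. That part is therefore $O(U^2\epsilon^6)$, uniformly in $\tau$. By (21), so is $\langle j_bPe^{-\tau h}j_{b'}\rangle$. Consequently $\langle j_b(1-P)e^{-\tau h}j_{b'}\rangle$ and $I_{bb'}(\tau)$ differ by $O(U^2\epsilon^6)$. Both are also bounded by $Ct^2e^{-U\tau/8}$, so their integrals differ by $O(U\epsilon^6\log(1/\epsilon))$.

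In the second form of (22), the components in the range of $P$ contribute $O(U\epsilon^6)$ by (21). On its complement, $\phi_b=-h^{-1}j_b\psi$, which contributes $-2\,{\rm Re}\langle j_b(1-P)h^{-1}j_{b'}\rangle$. Comparing with (23), we find that $\Delta=Q-Q^0$ satisfies

$$|\Delta_{bb'}|\le CU\min\{\epsilon^6\log(1/\epsilon),\ (1+d)^{-30}\}.\tag{24}$$

In the Landau gauge $A_b=x_b\ell_b$, where $x_b$ is the abscissa of the midpoint of $b$ and $\ell_b$ is its vertical extent. Since $\ell$ is a gradient, the symmetric matrix $\Delta_{bb'}\ell_b\ell_{b'}$ has zero row sums. Therefore

$$\sum_{bb'}\Delta_{bb'}A_bA_{b'}=-\tfrac12\sum_{bb'}\Delta_{bb'}\ell_b\ell_{b'}(x_b-x_{b'})^2=O(NU\epsilon^5),$$

because (24) bounds the sum by $CNU[\epsilon^6\log(1/\epsilon)]^{26/30}$. Finally, $\sum Q^0_{bb'}A_bA_{b'}=\int d\gamma\,a(\gamma)^2\rho(\gamma)$ per unit time. By (8) and (10) this equals $-U^{-3}\sum_pt_pa_p^2\langle K_p\rangle+O(NU\epsilon^5)$. We have proved (5) for $Y=0$.

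To include $Y$, add $\tilde Y=e^{-W}Ye^W$ to $G$, and define $\tilde Y_i$ similarly. The coefficient of $B^2/2$ gains

$$2\epsilon\sum_{i,b}Q_{ib}A_b+\langle[\tilde Y,[H,\tilde Y]]\rangle,\qquad Q_{ib}=2\,{\rm Re}\,\langle i\tilde Y_i\psi\,|\,j_b\psi+h\phi_b\rangle .$$

For the double commutator, use (13) and $\langle q_i^2\rangle\le C\epsilon^2$. The repulsion commutes with $Y$. The terms containing $T_0$ need a defect in both the bra and the ket. The $X_i$ may be replaced by their compressions with relative error $O(\epsilon)$. The result is $\langle[Y,[H_{sp},Y]]\rangle+O(NU\epsilon^5)$.

The kernel $Q_{ib}$ is again an expectation of commutators, so it decays like $Q_{bb'}$, and it annihilates gradients. By (20),

$$j_b\psi+h\phi_b=w(h)(j_b+ih\hat e_b)\psi .$$

The vector $\xi=w(h)\tilde Y_i\psi$ lies in the range of $P$. It satisfies $\|h\xi\|\le\|[H,\tilde Y_i]\|\le Ct$ and $\xi=Y_i\psi+O(\epsilon)$. By (21), the term containing $\hat e_b$ is then $O(U\epsilon^4)$.

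In $\langle\xi|j_b\psi\rangle$ only odd loops occur, and those with $n\ge5$ give $O(U\epsilon^5)$. We evaluate the triangles as in (10). The extra propagator acting on $\xi$ may be dropped with relative error $O(\epsilon)$, because $\|h\xi\|\le Ct$. The triangles sum to $\langle\xi|H_{\chi,b}\psi\rangle+O(U\epsilon^4)$, where $H_{\chi,b}$ is the derivative of $T_{-1}T_0T_1/U^2$ with respect to $A_b$. Thus

$$Q_{ib}=\langle i[H_{\chi,b},Y_i]\rangle+O(U\epsilon^4).$$

The remainder annihilates gradients, so in it we may replace $A_b$ by $(x_b-x_i)\ell_b$. Using its decay as before, its sum over $b$ is $O(U\epsilon^{3.6})$. The cross term is therefore $2\langle i[H_\chi,Y]\rangle+O(NU\epsilon^{9/2})$. This completes the proof of (C).

We now apply (C) to two non-bipartite examples. The first is the square lattice with nearest-neighbor hopping $t$ and arbitrary additional finite-range hoppings of size at most $t'$. It includes the lattice with second-neighbor hopping and the anisotropic triangular lattice. The additional exchange couplings add $C(t'/t)^2/\mu$ to the error in (16). The additional four-cycles change (5) by $O(Nt't^3/U^3)$. Taking $Y=0$, we obtain

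$$\chi\ge\frac{t^4}{2U^3}\tag{25}$$

whenever $t'/t$, $\epsilon$ and $1/L$ are below fixed constants. This settles the sign for the second-neighbor model raised in Ref. 3 when the frustration is weak.

The second example is the model of Sen and Chitra. It consists of chains of rhombuses that share their tips. Each rhombus is made of two triangles of area $\mathcal A$, with hopping $t_1$ on their common base and $t_2$ on the four sides. Each tip is joined to a neighboring chain by a hopping $t_3$. We fix the ratios of these hoppings, with $t_1^2>2t_2^2$ and $t_3\ne0$, and take square samples made of whole $t_1$ and $t_3$ bonds.

As shown in Ref. 3, the ground state $\psi_0$ of $H_{sp}$ is the product of singlets on those bonds. Moreover, $H_{sp}-E_{sp}$ is at least a fixed multiple of $J$ times the number of these bonds in a triplet state, where $E_{sp}$ is the energy of $\psi_0$. Apply (12) with $V$ equal to minus half of this lower bound. It follows that the mean triplet probability in the Hubbard ground state is $O(\epsilon)$. Hence the expectations in (5) may be evaluated in $\psi_0$, within the stated error.

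Let $H_\chi^{(p)}$ be the part of $H_\chi$ on the rhombus $p$. The vector $-(H_{sp}-E_{sp})^{-1}H_\chi^{(p)}\psi_0$ differs from $\psi_0$ only on the three dimers touching $p$.$^3$ Call its six-spin factor $\zeta_p$, and let $\zeta_p^0$ be the product of the three singlets. Choose

$$Y=\sum_p\big(-i|\zeta_p\rangle\langle\zeta_p^0|+{\rm h.c.}\big).$$

The two commutator terms in (5) then add up to $2\langle H_\chi(H_{sp}-E_{sp})^{-1}H_\chi\rangle$. This is $N\chi_c$, with $\chi_c$ the Sen–Chitra susceptibility per site.

The only four-cycles are the rhombuses, of which there are $N/3$ up to boundary terms. In $\psi_0$ the base of each is a singlet and its tips are uncorrelated, so (2) gives $\langle K_p\rangle=4$. We conclude that

$$\chi\ge\chi_c+\frac{16}3\,\frac{\mathcal A^2t_2^4}{U^3}-O\big(\epsilon^{1/2}+N^{-1/2}\big)\frac{t^4}{U^3}.\tag{26}$$

The orbital paramagnetism found in Ref. 3 is thus a property of the Hubbard model itself, and $\chi_c$ underestimates it at leading order. For small $t_2$ one has $\chi_c\simeq36\,\mathcal A^2t_1^2t_2^4/[U^3(t_1^2+t_3^2)]$. In that limit the ring-exchange term is the larger of the two when $|t_3|>2.4|t_1|$.

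Our results have some limits. We have not computed the thresholds on $t/U$ and $t'/t$. On non-bipartite lattices we obtain only a lower bound, and only at zero temperature. For the isotropic triangular lattice, (5) shows that a positive ground-state value of $\langle K_p\rangle$ would suffice for paramagnetism, but we have not proved that positivity.

To conclude, the weak-field orbital response of a strongly coupled Mott insulator can be controlled even when its spins are gapless. On bipartite lattices it is given at leading order by ring exchange, and at zero temperature the chiral interaction can only add to that contribution. The square lattice is consequently an orbital paramagnet, as is its ground state under weak frustration.
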